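# Exact simulation of Ising and Potts models with condensates pulsed at their own frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of condensates and lasers have been proposed as simulators of discrete spin models. The proposal needs pumps at multiples of the condensate frequency, gives the planar rather than the standard Potts model, and has no proof that the ground state is reached. Here we prove that weak pulses at the condensate frequency remove all three limitations. With one condensate per spin, fixed linear couplings, any Kerr nonlinearity and no feedback, the network performs exact heat-bath dynamics for every $q$-state pair Hamiltonian with external fields. For bounded couplings and fixed energy resolution, the time per update is independent of the number $N$ of spins and of the temperature. We also construct a deterministic waveform, independent of the coupling values, that ends in an exact ground state of every Ising or Potts instance with integer coefficients on a given lattice. For fixed $q$ and planar lattices its duration is $2^{O(\sqrt N)}$, which matches the classical lower bound under the exponential time hypothesis.

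---

Ising and Potts models describe ordering in many physical systems, and their ground states encode combinatorial problems such as partitioning and graph colouring [1,2]. A simulator of such a model should sample its thermal states and find its ground state. Lattices of lasers and of non-equilibrium condensates are attractive for this purpose because they are fast and reconfigurable [3,4]. Their natural variable, however, is a continuous phase, and their natural Hamiltonian is that of the XY model.

Kalinin and Berloff [5] proposed to discretise the phases by pumping at $n$ times the condensate frequency, while feedback equalises the densities and adjusts the couplings. They argued that at threshold the network takes the global minimum of the Ising or planar $n$-state Potts model, with fields supplied by an $n=1$ pump. This scheme needs a resonance of order $n$. It also cannot give the standard Potts model with $q\ge4$ states. If the states are fixed amplitudes $z_a$, a linear coupling has the energy table $\mathrm{Re}(z_a^*z_b)$, of rank at most two, whereas the Potts table has rank $q-1$ even after single-site terms are removed. Finally, global minimality is not proved, and under strong forcing every discrete configuration traps the dynamics.

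Later work has mostly changed the hardware. The oscillator Potts machine of Cheng and Lin [6] has the standard Potts energy, at the price of $q-1$ harmonics in each coupling and $q{:}1$ locking. It provably favours low energies when read out in small phase windows, but the Boltzmann ratios are guaranteed only as the windows, and hence the yield of samples, shrink to zero. The simplex Potts machine [7] uses $q-1$ real variables per spin and winner-take-all couplings, and its strong performance is established numerically. In the search for ground states, amplitude feedback [8] and heterogeneous locking [9] improve the odds. A non-smooth coupling guarantees a result at least as good as the best rounding of the initial state, which further perturbations cannot worsen [10]. Condensate lattices remain limited by unequal densities and by short-range connectivity [11], the latter usually being overcome with extra nodes [12].

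In this Letter we show that the original hardware suffices, without its feedback loops and with only the $n=1$ pump, the kind already demonstrated with polaritons [13]. Pulses deform the circle of phases so that a condensate temporarily shows its neighbours only whether it is in one chosen state. The couplings add up these signals, and further pulses undo the deformation and lock the phases again. This gives exact heat-bath dynamics (Theorem 1) and exact ground states in a bounded time (Theorem 2). To our knowledge, neither has been proved before for a linearly coupled gain-dissipative network.

We start from the rate equations of Ref. [5] with $n=1$, constant gain and constant couplings. In the frame of a free condensate, with time in units of the inverse gain and density in units of its free value, they read

$$
\dot\psi_i=(1+\mathrm i\alpha)(1-|\psi_i|^2)\psi_i+\varepsilon\sum_jJ_{ij}\psi_j+p_i(t)+\xi_i(t).\tag{1}
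$$

Here $\alpha$, the ratio of the Kerr nonlinearity to the nonlinear loss, is arbitrary. The matrix $J$ is real and symmetric with zero diagonal, and $\sum_j|J_{ij}|\le L$ for an integer $L\ge1$. Sites with $J_{ij}\ne0$ are neighbours. The complex pump amplitudes $p_i(t)$ are our only controls, and we call a choice of them a *waveform*.

The term $\xi_i$ is any perturbation with $|\xi_i|\le\nu$. It covers small errors in the frequencies, gains, couplings and pumps; white noise is treated at the end. Constants in $O(\cdot)$ and polynomials $\mathrm{poly}(\cdot)$ depend only on $\alpha$.

Consider first one condensate, and collect the coupling and the perturbation into a stray force $F$ with $|F|\le\mu\ll1$. Put $\kappa=1-\mathrm i\alpha$ and define the phase by $\theta=\arg\psi-\alpha\ln|\psi|$. For $|\psi|\ge1/2$, Eq. (1) gives

$$
\dot\theta=\mathrm{Im}\frac{\kappa(p+F)}{\psi},\qquad
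\frac{d}{dt}\big||\psi|-1\big|\le-\tfrac34\big||\psi|-1\big|+|p|+\mu.\tag{2}
$$

We call the condensate *settled* if $||\psi|-1|\le2\mu$, in which case $\psi=e^{\mathrm i\theta}+O(\mu)$. It stays settled while $p=0$. A *pulse* is a constant $p$ with $|p|\le1/4$, applied for unit time and followed by a pause of length $2\ln(1/\mu)$. By Eq. (2), a pulse applied to a settled condensate keeps $||\psi|-1|<1/2$ and leaves it settled.

To find the phase shift, set $F=0$, $\psi=e^{\mathrm i\theta_0}(1+v)$, $v(0)=0$ and $\zeta=pe^{-\mathrm i\theta_0}$. Then $\dot v=\zeta-2\kappa^*\mathrm{Re}\,v+O(|v|^2)$, so

$$
v=\zeta t-\kappa^*\big[t-\tfrac12(1-e^{-2t})\big]\mathrm{Re}\,\zeta+O(|p|^2).
$$

Integrating $\dot\theta=\mathrm{Im}[\kappa\zeta(1-v)]+O(|p|^3)$ over unit time gives, to second order, the shift

$$
\mathrm{Im}(\kappa\zeta)-\tfrac12\mathrm{Im}(\kappa\zeta^2)+\tfrac18|\kappa|^2(1-e^{-2})\,\mathrm{Im}\,\zeta^2 .
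$$

The stray force and the initial amplitude error add $O(\mu\ln(1/\mu))$. Since $\kappa(2-\kappa)=|\kappa|^2$, a pulse acts as

$$
\theta\mapsto\theta+u+\tfrac12uu'-c_\alpha\mathrm{Im}(p^2e^{-2\mathrm i\theta})+O(|p|^3+\sqrt\mu),\tag{3}
$$

where $u(\theta)=\mathrm{Im}(\kappa pe^{-\mathrm i\theta})$ and $c_\alpha=|\kappa|^2(1+e^{-2})/8$.

The term with $c_\alpha$ comes from the response of the density, and it is essential. With clamped density the pulses would generate only Möbius maps of the circle [14], which have at most one attracting fixed point.

Composing the maps (3) gives three kinds of step, to leading order:

- One pulse with $\kappa p=-\tau e^{\mathrm i\varphi}$ shifts $\theta$ by $\tau\sin(\theta-\varphi)$.
- The pair $p,-p$ with $\arg p=\varphi$ shifts it by $2c_\alpha|p|^2\sin2(\theta-\varphi)$.
- The four pulses $p,\pm\mathrm ip,-p,\mp\mathrm ip$ shift it by $\pm|\kappa p|^2$.

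Thus, if $X$ is any of the velocity fields $\pm1$, $\sin(\theta-\varphi)$ or $\sin2(\theta-\varphi)$, at most four pulses produce $\theta\mapsto\theta+\tau X(\theta)+O(\tau^{3/2}+\sqrt\mu)$. Because $|X'|\le2$, taking $k$ such steps with $\tau=t/k$ reproduces the time-$t$ flow of $X$ with error

$$
O\big(e^{2t}(t^{3/2}k^{-1/2}+k\sqrt\mu)\big).\tag{4}
$$

Write $R_\varphi$ for rotation by $\varphi$ and $S_\lambda$ for the time-$\lambda$ flow of $\sin\theta$, so that $\tan(S_\lambda/2)=e^\lambda\tan(\theta/2)$. For $\lambda>0$ this map fixes $0$ and pushes the other phases towards $\pi$. Its slope lies between $e^{-\lambda}$ and $e^\lambda$. By Eq. (4), any map $R_\chi S_\lambda R_\varphi$ with $|\lambda|\le\ln\Lambda$ can be applied with accuracy $\delta$ at a cost polynomial in $\Lambda$ and $1/\delta$.

Next we lock the phase to $m\ge2$ levels $\vartheta_x=2\pi x/m$ without an $m{:}1$ pump. Let $r=2^{-1/m}$ and $S=S_\lambda$ with $\tanh(\lambda/2)=r$. Then $e^\lambda\le3m$ and $e^{\mathrm iS}=(w-r)/(1-rw)$, where $w=e^{\mathrm i\theta}$. Applying $S$, then the flow of $-\sin2\theta$, then $S^{-1}$ gives the flow of $-Z$, where

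$$
Z=\frac{\sin2S}{S'}=\mathrm{Im}\frac{(w-r)^3}{(1-r^2)w(1-rw)}
=-r(3-r^2)\sin\theta+(1-r^2)^2\sum_{k\ge2}r^{k-2}\sin k\theta.\tag{5}
$$

Since $1/S'=|1-rw|^2/(1-r^2)$, both $Z$ and $Z'$ are $O(m)$. Summing $m$ rotated copies keeps only the harmonics divisible by $m$:

$$
Y(\theta)=\sum_{x=0}^{m-1}Z(\theta-\vartheta_x)=\frac{y_m}{m}\,\frac{\sin m\theta}{5-4\cos m\theta},\qquad
y_m=8m^2\sinh^2\frac{\ln2}{m}\in[3,4].\tag{6}
$$

Under the flow of $-Y$, the quantity $\ln|\tan(m\theta/2)|$ falls at a rate of at least $1/3$. The time $t=3\ln(2/\delta^2)$ therefore brings every phase that is at least $\delta$ from the midpoints between levels to within $\delta/2$ of the nearest level.

To produce this flow, run each rotated copy of $-Z$ for a time $\tau=t/k\le m^{-2}$, and repeat this round $k$ times. If every constituent flow has accuracy $\delta'$, one round is $\theta\mapsto\theta-\tau Y+O(m^4\tau^2+m^2\delta')$. As $|Y'|\le4$, the total error is $O(e^{4t}(m^4t^2/k+m^2k\delta'))$. This is below $\delta/2$ for polynomial $k$ and $1/\delta'$. Padding with pulses of zero amplitude, we obtain the following.

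**Lemma 1.** *Given $m,\Lambda\ge2$ and $0<\delta<1/m$, there are $n_0$ and $\mu_0$, with $n_0,1/\mu_0\le\mathrm{poly}(m,\Lambda,1/\delta)$, such that for $\mu\le\mu_0$ a train of $n_0$ pulses can perform either operation below, for all settled initial states and all stray forces:*

*(a) apply a given map $R_\chi S_\lambda R_\varphi$, $|\lambda|\le\ln\Lambda$, with accuracy $\delta$;*

*(b) lock, that is, bring every phase at least $\delta$ from the midpoints to within $\delta$ of the nearest level.*

We now return to the network. Let $K$ be a large constant and put

$$
\Lambda=Km^2L,\quad \eta=\frac1{Km^2L^2\Lambda^2},\quad \delta=\frac\eta{Km},\quad
\mu=\min(\mu_0,\delta),\quad \varepsilon=\frac\mu{4L},\quad \nu=\frac\varepsilon{Km}.\tag{7}
$$

Constants in $O(\cdot)$ do not depend on $K$ in the following construction. While all $|\psi_j|\le2$, the stray force on each site is at most $2\varepsilon L+\nu\le\mu$, and Eq. (2) shows in turn that the bound on the amplitudes persists. Lemma 1 thus applies to all sites at once, with the couplings left on. We say that the network *stores* $x\in\mathbb Z_m^N$ if every condensate is settled and $|\theta_i-\vartheta_{x_i}|\le\delta$.

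The elementary operation is a *gate*. It is specified by a level $a$, a direction $d=\pm1$, and a set $I$ of receivers, no two of which are neighbours. Each receiver has a threshold $|\Theta_i|\le2L$. Every other site is a sender and has a function $f_j:\mathbb Z_m\to[-1,1]$. The task of the gate is

$$
x_i\mapsto x_i+d\quad\text{if }i\in I,\ x_i=a\ \text{and}\ Q_i:=\sum_jJ_{ij}f_j(x_j)>\Theta_i,\tag{8}
$$

with all other $x_i$ unchanged. We assume the margin $|Q_i-\Theta_i|\ge1/2$ for all $i\in I$.

The gate begins with $2m$ slots. In a slot, each sender applies a map $V=R_\chi S_{\ln\Lambda}R_{-\varphi}$, all pumps are off for a time $\eta/(2|\kappa|\varepsilon)$, and each sender then applies $V^{-1}$. Sites with nothing to do receive a train for the identity map. By Eqs. (2) and (7), the wait shifts each phase by

$$
\Delta\theta_i=\frac\eta2\sum_jJ_{ij}\big\langle\sin(\theta_j-\theta_i+\arg\kappa)\big\rangle+O(\delta),\tag{9}
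$$

where the brackets denote the average over the wait. No phase moves by more than $O(\eta L)$ during it.

Hence a receiver stays within $O(m\eta L)$ of its level throughout the slots. A whole slot displaces a sender by $O(\Lambda\eta L)$, so during any wait the sender is within $O(m\Lambda^2\eta L)$ of the image of its level under $V$. That image is $\chi$ if the level equals $\varphi$, and is $\chi+\pi+O(m/\Lambda)$ if the level is at least $\pi/m$ from $\varphi$. By Eq. (7), the receiver's error, the sender's error and the error in the image are all $O(1/(KmL))$.

Two slots are assigned to each level $b$. Choose $\chi_{jb}$ so that $\sin(\chi_{jb}-\vartheta_a+\arg\kappa)=d f_j(b)$. In the first slot sender $j$ uses $\varphi=\vartheta_b$ and $\chi=\chi_{jb}$. In the second it uses $\varphi=\pi/m$ and $\chi=\chi_{jb}+\pi$.

For a receiver at level $a$, the sine in Eq. (9) is then $\pm df_j(b)$ in the first slot, with the plus sign exactly when $x_j=b$. In the second slot it is $+df_j(b)$. The two contributions cancel unless $x_j=b$. Each slot adds an error $O(\eta/(Km))$, so this receiver ends at

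$$
\vartheta_a+d\eta Q_i+O(\eta/K).
$$

To single out level $a$, each receiver next follows the flow of $d\cos(\theta-\vartheta_a)$ for a time $A=Km^3L\eta$, and is then rotated by $d(\pi/m-A-\eta\Theta_i)$. This is a map of type (a), and Eq. (7) gives $A\le1/(K^2m^3)$ and $A^2\le\eta/K$. The flow shifts the phase by $dA\cos(\vartheta_{x_i}-\vartheta_a)+O(A^2)$. The phase therefore becomes $\vartheta_{x_i}+d(\pi/m+\omega_i)$, where

$$
\omega_i=\begin{cases}\eta(Q_i-\Theta_i)+O(\eta/K),&x_i=a,\\[2pt]
-A\,[1-\cos(\vartheta_{x_i}-\vartheta_a)]+O(m\eta L),&x_i\ne a.\end{cases}\tag{10}
$$

In the second case the square bracket is at least $8/m^2$, so $\omega_i\le-8Km\eta L+O(m\eta L)$. For large $K$, every receiver is thus within $O(A)$ of a midpoint but at least $\eta/4\ge\delta$ from it. It lies beyond the midpoint exactly when Eq. (8) calls for a move. The senders are far from all midpoints. Locking every site completes the gate and restores the accuracy $\delta$, so errors do not accumulate from gate to gate.

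**Lemma 2.** *With the parameters (7), each gate has a waveform of duration $\mathrm{poly}(m,L)$, independent of $J$ and $x$, that performs Eq. (8) exactly on the stored configuration whenever the margin condition holds and $|\xi_i|\le\nu$. Both $1/\varepsilon$ and $1/\nu$ are at most $\mathrm{poly}(m,L)$.*

The network can be started empty. A small fixed pump $p$ applied for unit time moves $\psi$ off zero, because the linear response $p(e^{\kappa^*}-1)/\kappa^*$ does not vanish. After a pause of length $O(\ln(1/\mu))$ the condensate is settled at the phase $\arg p+\text{const}+O(\sqrt\mu)$. Locking then stores any chosen configuration.

We apply Lemma 2 first with $m=q$ to the general pair Hamiltonian

$$
H(s)=-\sum_{i<j}J_{ij}W_{ij}(s_i,s_j)-\sum_ih_i(s_i),\qquad s_i\in\mathbb Z_q.\tag{11}
$$

The fields $h_i$ are arbitrary real functions, $0\le W_{ij}\le1$, and $W_{ji}(b,a)=W_{ij}(a,b)$. The choice $W=\mathbf 1[a=b]$ gives the standard Potts model, including the Ising model, and $W=\cos^2[\pi(a-b)/q]$ gives the planar one. Since the tables are free, a lattice with equal couplings can represent every pair Hamiltonian on its graph.

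Let $\Phi_i(b)=\sum_jJ_{ij}W_{ij}(b,s_j)$. We choose the unit of energy so that, for all $i,a,b$, distinct values of $\Phi_i(b)-\Phi_i(a)$ differ by at least 1. This is always possible, at the cost of a larger $L$, and it is automatic for the standard model with integer couplings. Call a set $I$ *admissible* if no two of its sites are neighbours. Unless all bonds have the same symmetric table, we also require that no two share a neighbour.

For $i\in I$, draw independent numbers $g_{ib}$ with $\Pr(g_{ib}\le t)=\exp(-e^{-t})$, and put

$$
\widetilde\Phi_i(b)=\Phi_i(b)+h_i(b)+g_{ib}/\beta .
$$

The maximiser of $\widetilde\Phi_i$ equals $b$ with probability proportional to $e^{\beta[\Phi_i(b)+h_i(b)]}$ [15]. The network finds it in two stages:

1. For $a=q-1,\dots,1$, lower level $a$ unconditionally, using $f_j=0$ and $\Theta_i=-1$. All receivers are now at level $0$.
2. For $a=0,\dots,q-2$, and for each $b>a$ in turn, raise level $a$ if $\widetilde\Phi_i(b)>\widetilde\Phi_i(a)$.

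A receiver stops at the first level that is not beaten by any later one, and this is the maximiser.

Each test in stage 2 is a gate with $f_j=W_{ij}(b,\cdot)-W_{ij}(a,\cdot)$, which is well defined because $I$ is admissible. Its threshold is $h_i(a)-h_i(b)+(g_{ia}-g_{ib})/\beta$. To secure the margin, replace this threshold by $1/2$ plus the largest possible value of $Q_i$ not exceeding it, or by $-L-1/2$ if there is none. No outcome changes. For the standard model with integer couplings, we may treat all integers in $[-L,L]$ as possible values. We have proved our first main result.

**Theorem 1.** *For every Hamiltonian (11), every $\beta>0$ and every admissible $I$, there is a random open-loop waveform of duration $\mathrm{poly}(q,L)$ with the following effect under Eq. (1). It leaves the stored spins outside $I$ unchanged, and redraws those in $I$ independently with the exact probabilities*

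$$
\Pr(s_i=b)\propto e^{\beta[\Phi_i(b)+h_i(b)]}.
$$

*This holds for all $|\xi_i|\le\nu$. The duration, $\varepsilon$ and $\nu$ are independent of $N$, $\beta$ and the fields. For the standard Potts model with integer couplings, the waveform is independent of $J$.*

A lattice of bounded degree splits into a bounded number of admissible sets. A sweep over them preserves the Gibbs distribution $\propto e^{-\beta H}$ and has strictly positive transition probabilities. The stored spins therefore converge to exactly this distribution, and every read-out is a valid configuration. If $\beta$ is raised logarithmically slowly, their law converges to the uniform distribution on ground states [16]. In the standard model all senders share one waveform, and the receivers differ only in the small rotations $\eta\Theta_i$.

Annealing gives no certainty in finite time. We obtain certainty by using finer levels of the same condensates. Take the standard Potts model on a connected graph with $N\ge2$, with nonzero integer couplings on the edges and integer fields $|h_i|\le L$. Let $m=M^2$ and write $x_i=My_i+z_i$ with $0\le y_i,z_i<M$. The digit $z_i$ is zero between operations.

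Two routines, each of $O(m)$ gates, act on a single site. Let $B$ divide $m$.

- *Erase.* For $a=m-1,\dots,1$, lower level $a$ unless $B$ divides $a$. This rounds $x_i$ down to a multiple of $B$.
- *Load.* Suppose that $B$ divides $x_i$ and $0\le k<B$. For $a=0,\dots,m-1$, raise level $a$ if $k>(a\bmod B)$. This adds $k$ to $x_i$.

Loading is possible whenever gates can test the inequalities on $k$. One such case is a function $k$ of one neighbour's level $x_j$. Take $f_j$ to be plus and then minus the indicator of the inequality, with all other $f$ zero and $\Theta_i=1/2$. As $J_{ij}$ is a nonzero integer, one of the two gates fires exactly when the inequality holds, whatever the sign of $J_{ij}$.

Another such case is $k=M(L+Q_i)$ with $\{0,1\}$-valued $f_j$, for which half-integer thresholds suffice. If the last digit of $y_i$ has base $2L+1$ and is zero, taking $B=M(2L+1)$ writes $L+Q_i$ into it.

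We can now perform $y_i\leftarrow\Gamma(y_i,y_j)$ for neighbours $i,j$ and any function $\Gamma$. Load $y_i$ into $z_j$, erase $x_i$ completely, load $M\Gamma(z_j,y_j)$ into $x_i$, and erase $z_j$.

Choose an elimination tree, that is, a rooted tree on the sites in which every edge of the lattice joins a site to one of its ancestors. Let $\ell$ be the largest number of sites on a path from the root. Then $H=\sum_ie_i$, where

$$
e_i=-h_i(s_i)-\sum_{j\ \text{ancestor of}\ i}J_{ij}\mathbf 1[s_i=s_j].
$$

Split $y_i$ into the following digits: the spin $s_i$ (most significant), a best spin $b_i$, a best energy $E_i$, a running sum $E_i'$, a message, and the last digit used above. The two energies and the message are integers of modulus at most $2NL+1$, so $M=q^2(4NL+3)^3(2L+1)$ suffices. Define the procedure $\mathrm{Eval}(i)$:

1. Set $E_i=2NL+1$.
2. For each $a\in\mathbb Z_q$:
   - Set $s_i=a$, clear the last digit, load into it the field of the ancestors, and set $E_i'=e_i$.
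   - For each child $j$, run $\mathrm{Eval}(j)$, pass $E_j$ to $i$ through the message digits along a lattice path, and add it to $E_i'$.
   - If $E_i'<E_i$, set $(E_i,b_i)=(E_i',a)$.
3. Set $s_i=b_i$.

Subtrees of different children share no bonds, so their minima add. By induction, $\mathrm{Eval}(i)$ leaves in $E_i$ the minimum of $\sum e_j$ over the subtree of $i$, given the spins of its ancestors. It sets $s_i$ to a minimising value and changes no spin outside that subtree. Running it once for every site, ancestors first, therefore produces a ground state.

This takes $O(N^3q^\ell)$ operations. Their order is fixed in advance, because all comparisons take place inside the functions $\Gamma$. Clearing every digit except $s_i$ finally leaves $x_i=ms_i/q$. This proves our second main result.

**Theorem 2.** *Fix a connected graph with an elimination tree of height $\ell$, and integer fields bounded by $L$. There are $\varepsilon,\nu\ge1/\mathrm{poly}(N,q,L)$ and one deterministic waveform, of duration $q^\ell\,\mathrm{poly}(N,q,L)$, with the following property. For every choice of nonzero integer couplings on the edges with $\sum_j|J_{ij}|\le L$, and all $|\xi_i|\le\nu$, the solution of Eq. (1) starting from $\psi=0$ ends with $|\theta_i-2\pi s_i^*/q|\le\delta$, where $s^*$ is an exact ground state of the standard Potts Hamiltonian.*

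Every graph admits $\ell\le N$, and strips of fixed width admit $\ell=O(\log N)$. Planar graphs admit $\ell=O(\sqrt N)$, because removing $O(\sqrt N)$ sites splits them into parts of at most $2N/3$ sites [17].

The planar exponent is optimal in the following sense. For $s_i\in\{0,1\}$, the minimum of

$$
\sum_{\text{edges}}\mathbf 1[s_i=s_j]+\sum_i(\deg i-1)s_i
$$

is the number of edges minus the size of the largest independent set. Under the exponential time hypothesis, that size cannot be computed for planar graphs in time $2^{o(\sqrt N)}$ [18]. The same bound then applies to any machine that a classical computer can simulate with polynomial overhead.

The operations $\Gamma$ also remove the restriction on connectivity. Suppose $H$ is a sum of polynomially many integer terms of polynomial size, each involving a bounded number of arbitrarily distant spins. On any connected lattice with $J_{ij}=1$ on its edges, even a chain, a site can collect the spins of each term as messages. It can then accumulate its energy for each trial value and keep the value that maximises $g_{ib}/\beta$ minus that energy. This gives exact heat-bath dynamics for $H$ on $N$ condensates, with polynomial time per update and no extra nodes.

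Both theorems survive white noise of amplitude $D$. Let $\dot w_i=-w_i+\xi_i$ with $w_i(0)=0$. Then $\psi_i-w_i$ obeys Eq. (1) with a perturbation of size $O(\max_j|w_j|)$. Each $w_i$ is an Ornstein–Uhlenbeck process, whose maximum over a unit interval has a Gaussian tail. A run of duration $T$ therefore proceeds without any error, apart from an $O(\nu)$ offset in the read-out phases, except with probability $O(N(1+T)e^{-c\nu^2/D^2})$, where $c>0$ depends only on $\alpha$.

Several ingredients have precedents. A modulated $1{:}1$ drive is known to imitate a $2{:}1$ drive, an effect called rocking [19]. A few low harmonics are known to generate approximations to general diffeomorphisms of the circle [20]. Time-dependent driving has been used to program couplings [21], and logic with locked phases goes back to the parametron [22]. Oscillators have been clocked as approximate binary samplers [23], and electronic probabilistic bits run parallel Gibbs updates [24]. The recursion behind Theorem 2 is a classical algorithm [25]. What is new is the exact $q$-state gate (8) in the condensate equations, with its uniform polynomial bounds, and the two guarantees that follow from it.

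To illustrate the difference from Ref. [5], take four condensates at the corners of a square, with $J_{ij}=-1$ on the sides and diagonals and $q=4$. The planar model is minimised by the 36 configurations with $\sum_ie^{\mathrm i\theta_i}=0$. Twelve of them, such as $(0,\pi,0,\pi)$, are not proper colourings. Under Theorem 1 each update takes nine gates, and the stationary probability of a proper colouring is exactly

$$
\frac{24}{24+144e^{-\beta}+36e^{-2\beta}+48e^{-3\beta}+4e^{-6\beta}} .
$$

Under Theorem 2 the cell ends in one of the 24 proper colourings with certainty.

In conclusion, linearly coupled condensates driven only at their own frequency can sample any discrete pair Hamiltonian exactly and can be steered to exact Ising and Potts ground states. The price is weak coupling and site-resolved control of the pump, which also supplies the random numbers. The results concern the rate equations (1), and we have not treated the spatially resolved reservoir model. The network acts as a clocked machine, and we claim no speed-up over digital computers. Our polynomial bounds have high degree, so the waveforms establish what is possible and are not yet an experimental recipe. Shortening them is the natural next step.
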